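# Bead representations and the Koszul property of outer functors in a stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a free Lie algebra over $\mathbb Q$. We compute $H_*(L;L^{\otimes r})$, with all its symmetries, in every weight $n\le 2r-3$. It was previously known for all $r$ only when $n\le r+2$. This determines the composition factors of the Turchin–Willwacher bead representations in that range. We deduce that the category of polynomial outer functors on free groups is Koszul in the same range, and we compute all Ext groups between its simple objects there. We also show that the Koszul property fails at $n=2r+1$ for every $r\ge4$, so its range is optimal up to an additive constant.

## 1. Introduction

We work over $\mathbb Q$. Let $L=\bigoplus_{d\geq1}L_d$ be the free Lie algebra on a finite-dimensional vector space $V$. *Weight* means polynomial degree in $V$. By Schur–Weyl duality, the weight $n$ parts of
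$$H_0(L;L^{\otimes r})\qquad\text{and}\qquad H_1(L;L^{\otimes r})$$
correspond to representations $\mathcal A(n,r)$ and $\mathcal H(n,r)$ of $\mathfrak S_n\times\mathfrak S_r$. There is no higher homology.

Write $[\lambda]$ for the irreducible representation indexed by a partition $\lambda$, and $\mathbb S_\lambda$ for its Schur functor. We use the symmetric functions $h_i,e_i,s_\lambda$, and write $\ell$ for the character of $L$. The Euler characteristic is the plethysm
$$\operatorname{ch}H_0(L;\mathbb S_\lambda L)-\operatorname{ch}H_1(L;\mathbb S_\lambda L)=(1-h_1)\,s_\lambda[\ell],\tag{1}$$
so $\mathcal H$ determines $\mathcal A$. These representations govern two problems.

**Bead representations.** The group $\mathrm{Out}(F_g)$ acts on the compactly supported cohomology of the configuration space of $n$ points on a wedge of $g$ circles. Its $\mathfrak S_n$-isotypic parts are the bead representations of Turchin and Willwacher [TW], who asked for their description. Up to a sign twist, $\mathcal A(n,r)$ and $\mathcal H(n,r)$ give the composition factors of polynomial degree $r$ in $H^n_c$ and $H_c^{n-1}$ respectively [GH, P1]. They also enter the cohomology of $\mathcal M_{2,n}$ [GH, CW].

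**Outer functors.** The spaces $\mathcal A(n,r)$ are the morphism spaces of a linear category $\mathcal A$. Powell proved that $\mathcal A$-modules are equivalent to analytic contravariant functors on free groups on which inner automorphisms act trivially [P2, Theorems 4 and 5]. Let $\mathfrak a$ be rational abelianization. By duality, the Ext groups between simple polynomial outer functors are
$$\operatorname{Ext}^p_{\rm out}(\mathbb S_\lambda\mathfrak a,\mathbb S_\mu\mathfrak a)=\operatorname{Ext}^p_{\mathcal A}([\mu],[\lambda]).$$

### Previous results

* Gadish and Hainaut [GH] computed $\mathcal H(n,r)$ for $n\le10$. For all $n\geq 3$ they found the multiplicity spaces of $[r]$ and $[1^r]$. These are $H_{2(n-r-1)}(\mathrm{Conf}_n(S^3)/SU_2)$ and $\mathrm{sgn}\otimes H_{n-r-2}(\mathcal M_{0,n})$.
* The $\mathfrak S_n$-types $(n)$, $(n-1,1)$, $(2,1^{n-2})$ and $(1^n)$ are treated in [TW, PV, P4].
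* Powell [P1] computed $\mathcal H(r+2,r)$, proving a conjecture of [GH]. The case $n\le r+1$ is elementary.
* In the category of all functors on free groups, Ext between simple polynomial functors is concentrated in degree $|\mu|-|\lambda|$ [Ve]. This is the *Koszul property*. For outer functors, Hainaut [Ha] showed that it holds when $|\mu|-|\lambda|\le2$ or $|\lambda|\le 2$. Using the computer calculations of [GH], he found that it fails for $(|\lambda|,|\mu|)=(4,9)$ and $(3,10)$.

### New results

**Theorem A.** *Let $\lambda\vdash r$. In every weight $n\le2r-3$:*

1. *if $\lambda$ is not a hook, then $H_1(L;\mathbb S_\lambda L)=0$;*
2. *if $\lambda=(j+1,1^{r-j-1})\ne(r)$, then $H_1(L;\mathbb S_\lambda L)\cong H_1(L;\Lambda^{r+j}L)$.*

Combined with the two multiplicity spaces found in [GH], this says that for $r<n\le 2r-3$,
$$\mathcal H(n,r)\cong H_{2(n-r-1)}\big(\mathrm{Conf}_n(S^3)/SU_2\big)\boxtimes[r]\ \oplus\bigoplus_{j=0}^{n-r-2}\big(\mathrm{sgn}\otimes H_{n-r-2-j}(\mathcal M_{0,n})\big)\boxtimes[j+1,1^{r-j-1}].$$
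Explicit characters are given in (3) below.

For fixed $n$, the theorem covers all but a proportion $e^{-c\sqrt n}$ of the partitions $\lambda$ of size at most $n$, for some $c>0$. Together with the tables of [GH], it settles the relative degrees $n-r=3$ and $4$ for every $r$.

Put $\mathsf E=\sum_{i\ge0}(-1)^ie_i$ and $\mathsf H=\sum_{i\ge0}h_i=\mathsf E^{-1}$.

**Theorem B.** *Let $\lambda\vdash r$ and $r<n\le2r-3$. For every $\mu\vdash n$, we have $\operatorname{Ext}^p_{\mathcal A}([\mu],[\lambda])=0$ unless $p=n-r$. Moreover,*
$$\sum_{\mu\vdash n}\dim\operatorname{Ext}^{n-r}_{\mathcal A}([\mu],[\lambda])\,s_\mu=(-1)^{n-r}\Big(\big(\mathsf H\cdot s_\lambda[1-\mathsf E]\big)_n-\varepsilon\Big).$$
*Here $(\cdot)_n$ is the part of degree $n$. The term $\varepsilon$ is $h_n$ if $\lambda=(r)$, is $e_n$ if $\lambda=(1^r)$ and $n-r$ is even, and is $0$ otherwise.*

**Theorem C.** *For every $r\ge4$, we have $\operatorname{Ext}^4_{\mathcal A}([1^{2r+1}],[r])\cong\mathbb Q$. Hence the Koszul property fails at $n=2r+1$.*

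The case $r=4$ recovers Hainaut's counterexample $(4,9)$ without a computer.

To prove Theorem A, we identify the restriction of $\mathcal H(n,r)$ to $\mathfrak S_{n-1}$ with the tensors in $L^{\otimes r}$ in which each factor annihilates the product of the others. We show that in our range such a tensor is killed by every triple bracket, and then classify the tensors with that property. The result is that $\mathcal H$ agrees in our range with a projective $\mathcal A$-module. Theorems B and C follow from this and from the way it fails at $n=2r+1$.

## 2. The comparison map

### 2.1. Operations

Let $\mathcal C(n,r)$ be the space of multilinear Lie operations $\mathfrak g^{\otimes n}\to\mathfrak g^{\otimes r}$. These are generated by permutations and brackets, and they are maps of $\mathfrak g$-modules. We call the tensor factors *positions*.

For $i\ne j$, let $b_{ji}$ delete the factor $x_j$ and replace $x_i$ by $[x_j,x_i]$. Put
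$$\Omega_j=\sum_{i\ne j}b_{ji},\qquad K(r)=\bigcap_{j=1}^r\ker\Omega_j\subset L^{\otimes r}.$$
Thus $\Omega_j$ lets the $j$-th factor act on all the others. We have
$$\Omega_k b_{ji}=b_{ji}\Omega_k\quad(k\ne i,j),\qquad \Omega_ib_{ji}=\Omega_i\Omega_j-\Omega_j\Omega_i.\tag{2}$$
For the second identity, note that $\Omega_i\Omega_j(x_j\otimes x_i\otimes m)=x_jx_im$. By (2), all operations preserve $K$.

Let $T=T(V)$ be the enveloping algebra of $L$. For any $L$-module $M$, the complex $V\otimes M\to M$ computes $H_*(L;M)$. Hence $\mathcal A(n,r)=\mathcal C(n,r)/\sum_j\mathcal C(n-1,r)\,\Omega_j$. By (2), $\mathcal A$ is a quotient category of $\mathcal C$, and $K$ is an $\mathcal A$-module.

### 2.2. Differentiation

For an analytic functor $\Phi$, let $\Phi'(V)$ be the part of $\Phi(V\oplus\mathbb Qy)$ of degree one in $y$. In weight $n\geq1$ this corresponds to restriction from $\mathfrak S_n$ to $\mathfrak S_{n-1}$. So a natural map is zero, or bijective, in weight $n$ if and only if its derivative is so in weight $n-1$.

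For $l\in T(V\oplus \mathbb Qy)$ and a basis vector $v$, let $v\,\partial_vl$ be the sum of the terms of $l$ that begin with $v$.

**Lemma 1.** *The derivatives of $H_1(L;L^{\otimes r})$ and $H_0(L;L^{\otimes r})$ are the kernel and cokernel of*
$$(\Omega_1,\dots,\Omega_r):L^{\otimes r}\to\textstyle\bigoplus_{j=1}^r L^{\otimes(r-1)}.$$
*The isomorphism $H_1(L;L^{\otimes r})'\cong K(r)$ sends the class of a Chevalley–Eilenberg cycle $\sum l\otimes m$ to $\sum(\partial_yl)\cdot m$.*

*Proof.* The $T$-module $L'$ is generated by $y$. It is free, because the terms of $u\cdot y$ ending in $y$ sum to $uy$. Therefore $(L^{\otimes r})'=\bigoplus_jL'\otimes L^{\otimes(r-1)}$ is a free $T$-module, with coinvariants $\bigoplus_jy\otimes L^{\otimes(r-1)}$.

The derivative of $V\otimes L^{\otimes r}\to L^{\otimes r}$ is
$$(y\otimes L^{\otimes r})\oplus \big(V\otimes(L^{\otimes r})'\big)\longrightarrow(L^{\otimes r})'.$$
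The second summand maps injectively, and its cokernel is the space of coinvariants. There we have $[y,x_j]\otimes m=y\otimes x_jm$, so the remaining map is $(\Omega_j)_j$.

For the last assertion, $[a,b]\otimes m$ is congruent to $a\otimes bm-b\otimes am$ modulo boundaries. Hence $l\otimes m$ is congruent to $\sum_vv\otimes(\partial_vl)m$. ∎

The isomorphism commutes with all operations. In particular $\mathcal H(n,-)$ is an $\mathcal A$-module, a fact known from [P3].

We regard $S^tL$ and $\Lambda^sL$ as subspaces of tensor powers. Every $b_{ji}$ kills $S^tL$, so $S^tL\subset K(t)$. The map $\delta=\Omega_1:\Lambda^{s}L\to\Lambda^{s-1}L$ is a nonzero multiple of the Chevalley–Eilenberg differential. The complex $(\Lambda^*L,\delta)$ is therefore exact in degrees $s\ge2$. Put
$$Z_s=\ker\delta=K(s)\cap\Lambda^sL.$$

The next lemma gives natural forms of isomorphisms found in [GH].

**Lemma 2.** *Let $s,t\ge2$. The inclusion $S^{t+1}L\subset L\otimes S^tL$ and the map $b_{12}:\Lambda^{s+2}L\to L\otimes\Lambda^sL$ induce isomorphisms*
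$$H_0(L;S^{t+1}L)\cong H_1(L;S^tL),\qquad H_0(L;\Lambda^{s+2}L)\cong H_1(L;\Lambda^sL).$$

*Proof.* Both maps take values in cycles, by antisymmetry and the Jacobi identity respectively. They are $L$-equivariant, and $L$ acts trivially on homology, so they factor through $H_0$.

Now differentiate. By Lemma 1, the sources become $S^tL$ and $\Lambda^{s+1}L/\delta\Lambda^{s+2}L$. An element $f$ is represented by the symmetrization, respectively antisymmetrization, of $y\otimes f$. We have $\partial_yy=1$ and $\partial_y[y,x]=x$. So, up to nonzero scalars, the two maps become the identity of $S^tL$ and the map $\delta:\Lambda^{s+1}L/\delta\Lambda^{s+2}L\to Z_s$. Both are bijective. ∎

Iterating Lemma 2 and (1) gives
$$\operatorname{ch}H_1(L;S^tL)=(1-h_1)\sum_{i\geq 1}h_{t+i}[\ell],\qquad \operatorname{ch}H_1(L;\Lambda^sL)=(1-h_1)\sum_{i\ge1}e_{s+2i}[\ell].\tag{3}$$

### 2.3. Hooks

Let $M(s,r)=\mathcal C(s,r)\otimes_{\mathfrak S_s}\mathrm{sgn}$ be the space of operations $\Lambda^s\mathfrak g\to\mathfrak g^{\otimes r}$.

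The free Lie superalgebra $\mathfrak o$ on one odd generator $\xi$ has basis $\xi$ and $\eta=[\xi,\xi]$, and $\eta$ is central. Evaluation on $\xi^{\otimes s}$ identifies $M(s,r)$ with the weight $s$ part of $\mathfrak o^{\otimes r}$. Thus $M(r+j,r)$ has a basis $m_B$ indexed by the $j$-element subsets $B\subset\{1,\dots,r\}$. The operation $m_B$ cuts $r+j$ factors into $r$ consecutive blocks, of size two at the positions in $B$ and size one elsewhere, and brackets each block of size two.

Let $Q$ be the action of $\xi$ on $\mathfrak o^{\otimes r}$. In terms of operations, $Qm=m\circ\delta$. For $r\geq 1$ the complex $(\mathfrak o^{\otimes r},Q)$ is acyclic, being a tensor power of the complex $\xi\mapsto\eta$. Define
$$P_s(r)=M(s,r)/QM(s-1,r)=\mathcal A(s,r)\otimes_{\mathfrak S_s}\mathrm{sgn}.$$
Then $P_s$ is a projective $\mathcal A$-module. The character of $M(r+j,r)$ is $h_je_{r-j}$, so acyclicity and Pieri's rule give
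$$P_{r+j}(r)\cong[j+1,1^{r-j-1}]\qquad(0\le j\le r-1),\tag{4}$$
and $P_s(r)=0$ otherwise. These modules appear in [TW, P4].

Write $m\in\mathfrak o^{\otimes r}$ as $\xi\otimes m'+\eta\otimes m''$. Then
$$\Omega_1m=Qm',\qquad Qm=-\xi\otimes Qm'+\eta\otimes(m'+Qm'').\tag{5}$$
So $\Omega_1m=0$ exactly when every term of $Qm$ has $\eta$ in position $1$. By symmetry,
$$\Omega_im=0\text{ for all }i\iff Qm\in\mathbb Q\,\eta^{\otimes r}.\tag{6}$$

Regard the trivial representation $[t]$ as a simple $\mathcal A$-module supported at $t$. Applying operations to the coefficients gives a map of $\mathcal A$-modules
$$\Theta:\ \bigoplus_{t\ge2}[t]\otimes H_1(L;S^tL)\ \oplus\ \bigoplus_{s\ge2}P_s\otimes H_1(L;\Lambda^sL)\longrightarrow H_1(L;L^{\otimes\bullet}).$$
By (4), Theorem A follows from the next statement.

**Theorem 3.** *At the object $r$, the map $\Theta$ is bijective in weights $n\le2r-3$.*

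## 3. Proof of Theorem 3

By Lemma 1, we must show that
$$\Theta':\ S^rL\oplus\bigoplus_sP_s(r)\otimes Z_s\longrightarrow K(r)$$
is bijective in each weight $w\le2r-4$. All tensors in this section have weight $w$.

### 3.1. Components and rigidity

A tensor $g\in L^{\otimes k}$ is a sum of *components* $g_{\mathbf d}\in L_{d_1}\otimes\dots\otimes L_{d_k}$. Position $i$ is *linear* in $\mathbf d$ if $d_i=1$. Summing $2-d_i$ over all positions gives
$$\#\{\text{linear positions}\}=2k-w+\sum_{d_i\ge2}(d_i-2).\tag{7}$$
For $k=r$, there are therefore at least four linear positions.

For a set $J$ of positions, call a nonzero component *$J$-minimal* if it minimizes $\sum_{i\in J}d_i$ among the nonzero components. We use the following observation repeatedly.

> **(M)** Let $g_{\mathbf d}$ be $J$-minimal, let $i\in J$, and let $a,b\notin J$ be linear in $\mathbf d$. If the operation $[x_a,x_i]$, or the operation $[[x_a,x_b],x_i]$, kills $g$, then it kills $g_{\mathbf d}$.

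Indeed, any other component contributing to the same multidegree of the image has smaller degree at $i$ and the same degrees on the rest of $J$. It is therefore zero.

Through $L_d\subset V^{\otimes d}$, a position of degree $d$ consists of $d$ *slots*. The next lemma remains valid after tensoring with any vector space.

**Lemma 4.**

(a) *Let $d\ge2$, and let $g\in V\otimes V\otimes L_d$ be killed by $[x_1,x_3]$ and by $[x_2,x_3]$. Then $g$ is alternating in all slots.*

(b) *Let $p\ge3$, and let $g\in\Lambda^pV\otimes L_d$ be killed by $[[x_1,x_2],x_{p+1}]$. Then $g$ is alternating in all slots.*

*In both cases, $g=0$ if $d\ge3$.*

*Proof.* Number the slots of $L_d$ by $1,\dots,d$. The Dynkin operator $v_1\cdots v_d\mapsto[v_1,[\dots,[v_{d-1},v_d]]]$ acts on $L_d$ as multiplication by $d$. It kills $S^dV$ for $d\ge2$ and $\Lambda^dV$ for $d\ge3$. This gives the last assertion, once (a) and (b) are proved.

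(a) Call the first two slots $a,b$. The hypotheses say that $g$ is fixed by the cycles $\alpha=(a\,1\cdots d)$ and $\beta=(b\,1\cdots d)$. We have $\alpha^{-1}\beta=(b\,a\,d)$. The conjugates of this 3-cycle by powers of $\alpha$ generate the alternating group on all $d+2$ slots. Hence $g$ is the sum of a symmetric tensor and an alternating tensor. Applying the Dynkin operator shows that $g$ is alternating.

(b) Call the first three slots $a,b,c$. Since $g$ is alternating in $a,b$, the hypothesis says that $g$ is fixed by $\rho=(a\,b\,1\cdots d)^2$. The transpositions $(c\,a)$ and $(c\,b)$ act on $g$ by $-1$, and so do their conjugates by powers of $\rho$. These conjugates include $(c\,i)$ for every $1\le i\le d$. ∎

### 3.2. Triple brackets vanish

Let $N\subset L^{\otimes r}$ be the space of tensors of weight $w$ killed by $[[x_a,x_b],x_c]$ for all distinct positions $a,b,c$.

**Proposition 5.** *In weight $w\le 2r-4$, we have $K(r)\subset N$.*

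*Proof.* Suppose that $f\in K(r)\setminus N$. Let $k\ge3$ be maximal such that some iterated bracket of $k$ distinct positions does not kill $f$. By the Jacobi identity we may take this bracket to be $[u,x_i]$, where $u$ is a bracket of $k-1$ positions.

Let $\tilde f$ be the result of applying $u$ to $f$, and also write $u$ for the new position. Put $g=b_{ui}\tilde f\neq0$. By (2), $\tilde f$ lies in $K$. The equation $\Omega_u\tilde f=0$ reads
$$g=-\sum_{j\ne i,u}b_{uj}\tilde f.$$
Consequently every nonzero component of $g$ has degree at least $k$ at position $i$ *and at some other position*. The tensor $g$ has $r-k+1$ positions. By (7), the number of linear positions in each nonzero component is at least
$$2(r-k+1)-w+2(k-2)=2r-w-2\ge2.$$

By maximality of $k$, every $[x_a,x_i]$ kills $g$. Take an $\{i\}$-minimal component. It has $d_i\geq3$, so it vanishes by (M) and Lemma 4(a). This is a contradiction. ∎

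### 3.3. The structure of $N$

Let $E$ be the weight $w$ part of $\sum_Bm_B(\Lambda^{r+|B|}L)$. Triple brackets vanish in $\mathfrak o$, so $E\subset N$.

**Proposition 6.** *In weight $w\le2r-4$, we have $N=S^rL+E$.*

*Proof.* **Step 1: splitting $N$.** Let $f\in N$. A triple bracket of linear positions kills each component $f_{\mathbf d}$ separately, since degree $3$ arises only from degrees $(1,1,1)$. The common kernel of the triple brackets on $V^{\otimes3}$ is $S^3V\oplus\Lambda^3V$. So $f_{\mathbf d}$ is invariant under all 3-cycles of linear positions. Hence $f=f^++f^-$, where every component of $f^+$ is symmetric in its linear positions and every component of $f^-$ is alternating in them.

We claim that $f^\pm\in N$. Fix a set $J$ of three positions and fix the degrees outside $J$. Let $g$ be the sum of the components of $f$ with those degrees. The triple brackets on $J$ kill $g$.

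If the total degree on $J$ is $3$, then $g^+$ is symmetric on $J$ and $g^-$ is alternating on $J$, so these brackets kill both. Otherwise $\sum_{i\notin J}(2-d_i)\geq 2r-w-2\ge2$, so two positions outside $J$ are linear. If $\tau$ transposes them, then $g^\pm=\frac12(1\pm\tau)g$, and the brackets on $J$ again kill $g^\pm$.

This proves the claim. Thus $N=N^+\oplus N^-$ as $\mathfrak S_r$-modules.

**Step 2: $N^+\subset S^rL$.** Let $f\in N^+$ and $g=b_{ji}f$. Every nonzero component of $g$ has $d_i\ge3$, because $f$ is symmetric in linear positions. It also has at least two linear positions, by (7). Every $[x_a,x_i]$ kills $g$, so (M) and Lemma 4(a) give $g=0$. Thus all $b_{ji}$ vanish on $N^+$.

Now let $\tau$ transpose positions $i$ and $j$, and suppose that $g=f-\tau f\in N^+$ is nonzero. Take an $\{i,j\}$-minimal component $g_{\mathbf d}$. The positions $i,j$ are not both linear, since $\tau g=-g$. Say $d_i\ge2$. Choose two linear positions outside $\{i,j\}$. By (M) and Lemma 4(a), $g_{\mathbf d}$ is alternating in them. It is also symmetric in them, a contradiction.

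**Step 3: only hooks occur in $N^-$.** Suppose otherwise. By the branching rule, there is a nonzero $f\in N^-$ of type $[2,2]$ for the permutations of $J=\{1,2,3,4\}$. Take a $J$-minimal component $f_{\mathbf d}$.

Antisymmetrization over three positions kills $[2,2]$, so at most two positions in $J$ are linear in $\mathbf d$. Hence at least two positions outside $J$ are linear. By (M) and Lemma 4(b), each nonlinear position of $J$ has degree $2$, and $f_{\mathbf d}$ is alternating in all slots belonging to $J$ or to linear positions. In particular, $f_{\mathbf d}$ is symmetric in the degree two positions of $J$.

Let $\pi$ be the projector that symmetrizes those positions and antisymmetrizes the linear positions of $J$. Then $(\pi f)_{\mathbf d}=f_{\mathbf d}\ne0$. But $\pi$ kills $[2,2]$ by Pieri's rule, a contradiction.

**Step 4: $N^-\subset E$.** Let $I=\{1,\dots,a\}$ and $J=\{a+1,\dots,r\}$. The hook $[r-a,1^a]$ is generated by a vector that is alternating on $I$ and symmetric on $J$. If $f\in N^-$ has these symmetries, each of its nonzero components has at most one linear position in $J$, and hence at least three in $I$.

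By Step 3, it therefore suffices to prove $G\subset E$, where $G$ consists of the $g\in N$ that are alternating on $I$ and have at least three linear positions in $I$ in every nonzero component.

Let $0\ne g\in G$. Let $\mathbf c=(c_i)_{i\in J}$ be the degrees on $J$ of a $J$-minimal component, and put $c=\sum c_i$. Let $g^{\mathbf c}$ be the sum of all components with degrees $\mathbf c$ on $J$. By (M) and Lemma 4(b), all $c_i\le2$, and each component of $g^{\mathbf c}$ is alternating in the slots of $J$ together with the linear positions of $I$.

Identify an alternating tensor with its components in which the nonlinear positions come first. The preceding statement then says that $g^{\mathbf c}$ defines an element
$$\omega\in\bigoplus_{p\ge3}\Lambda^{a-p}L_{\ge2}\otimes\Lambda^{p+c}V\subset\Lambda^{a+c}L.$$
Put $B=\{i\in J:c_i=2\}$ and $g_1=2^{-|B|}m_B(\omega)\in E$. Each nonzero component of $\omega$ has at most $a-3$ nonlinear positions, so $g_1\in G$. Also $g_1^{\mathbf c}=g^{\mathbf c}$, and all other components of $g_1$ have total degree greater than $c$ on $J$.

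Replacing $g$ by $g-g_1$ therefore removes $g^{\mathbf c}$, and otherwise changes only components of larger degree on $J$. That degree is bounded by $w$, so repeating the process gives $g\in E$. ∎

### 3.4. Conclusion

**Lemma 7.** *Let $s\ge t\geq1$, and let $0\ne\zeta\in Z_s$ have weight $w\le2t$. The map $m\mapsto m(\zeta)$ on $M(s,t)$ has kernel $QM(s-1,t)$.*

*Proof.* The kernel contains the image of $Q$, since $\delta\zeta=0$. The quotient $P_s(t)$ is irreducible or zero, so it suffices to find $B$ with $m_B(\zeta)\ne0$.

Fix $B$ of size $s-t$. By (7), every component of $\zeta$ has at least $2s-w\ge2|B|$ linear positions. Since $\zeta$ is alternating, it has a nonzero component in which all positions bracketed by $m_B$ are linear. The corresponding component of $m_B(\zeta)$ is $2^{|B|}$ times this one. ∎

Let $U_j\cong P_{r+j}(r)$ be the $\mathfrak S_r$-complement of the image of $Q$ in $M(r+j,r)$. Since $Qm=m\circ\delta$, induction on $j$ gives $E=\sum_jU_j(\Lambda^{r+j}L)$. Only $j\le w-r\le r-4$ contribute in weight $w$. These $U_j$ are nontrivial, pairwise non-isomorphic and absolutely irreducible. We may therefore treat them one at a time, and separately from $S^rL$.

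The kernel of $\Theta'$ on $U_j\otimes Z_{r+j}$ has the form $U_j\otimes Z$, and $Z=0$ by Lemma 7. So $\Theta'$ is injective.

By Propositions 5 and 6, $K(r)=S^rL\oplus(K(r)\cap E)$. The preimage of $K(r)$ in $U_j\otimes\Lambda^{r+j}L$ again has the form $U_j\otimes Z$. It remains to prove that $\delta\omega=0$ for $\omega\in Z$.

Suppose not. For $m=\xi\otimes m'+\eta\otimes m''\in U_j$, equation (5) gives $m'(\delta\omega)=\Omega_1m(\omega)=0$. Lemma 7 with $t=r-1$ shows that $m'$ lies in the image of $Q$. Hence $\Omega_1m=Qm'=0$. Since $U_j$ is $\mathfrak S_r$-stable, (6) gives $QU_j\subset\mathbb Q\eta^{\otimes r}$. But $QU_j$ is nonzero and has weight $r+j+1<2r$. This contradiction proves Theorem 3, and hence Theorem A. ∎

## 4. Proof of Theorem B

We construct a linear complex of projective modules and analyse its homology. The argument is modelled on the usual way of transferring the Koszul property to a quotient algebra [PP, Chapter 2].

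### 4.1. Levels

All $\mathcal A$-modules below are finite-dimensional. For a module $D$, call $D(t)$ its *level* $t$. The levels at most $t$ form a submodule $D_{\le t}$.

We have $\mathcal A(n,n)=\mathbb Q\mathfrak S_n$, and $\mathcal A(n,t)=0$ for $t>n$. So the $p$-th term of a minimal projective resolution of $[\mu]$ lies in levels at most $|\mu|-p$. Hence
$$\operatorname{Ext}^p([\mu],[\lambda])=0\quad\text{for }p>|\mu|-|\lambda|.\tag{8}$$

Fix $\lambda\vdash r$. Call a map of modules a *$\lambda$-equivalence* if it is bijective in all levels above $r$ and on the $\lambda$-isotypic part of level $r$. By (8), such a map induces an isomorphism on $\operatorname{Ext}^*(-,[\lambda])$. A termwise $\lambda$-equivalence of complexes induces $\lambda$-equivalences on homology.

### 4.2. A complex of projectives

Let $C=\bigoplus_{i\ge1}\Lambda^iV$, with $\Lambda^iV$ in weight $i$ and homological degree $i-1$. Let $\mathfrak L$ be the free graded Lie algebra on $C$. With Quillen's differential, $\mathfrak L$ is a $GL(V)$-equivariant resolution of the abelian Lie algebra $V$ [Q, Appendix B].

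Fix $n$ and take $\dim V\ge n$. Let $X(t)$ and $Y(t)$ be the weight $n$ parts of $H_0(\mathfrak L;\mathfrak L^{\otimes t})$ and $H_1(\mathfrak L;\mathfrak L^{\otimes t})$, computed for the *underlying graded* Lie algebra. The differential of $\mathfrak L$ makes $X$ and $Y$ complexes of $\mathcal A$-modules. If $R_q$ denotes the weight $n$ part of $C^{\otimes(n-q)}$, their terms are
$$X_q=\mathcal A(n-q,-)\otimes_{\mathfrak S_{n-q}}R_q,\qquad Y_q=\mathcal H(n-q,-)\otimes_{\mathfrak S_{n-q}}R_q.$$
In particular, $X_q$ is projective and generated in level $n-q$. So in the spectral sequence
$$E_2^{p,q}=\operatorname{Ext}^p(H_qX,[\lambda])\ \Longrightarrow\ H^{p+q}\operatorname{Hom}(X,[\lambda]),\tag{9}$$
the abutment is concentrated in degree $n-r$.

The total Chevalley–Eilenberg complex of $\mathfrak L$ with coefficients in $\mathfrak L^{\otimes t}$ is quasi-isomorphic to that of $V$. The latter is $\Lambda^*V\otimes V^{\otimes t}$ with zero differential. Taking Chevalley–Eilenberg homology first leaves only $X$ and $Y$. We obtain a long exact sequence of $\mathcal A$-modules
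$$\cdots\to H_{q-1}Y\to W_q\to H_qX\to H_{q-2}Y\to W_{q-1}\to\cdots,\tag{10}$$
where $W_q=\Lambda^qV\otimes V^{\otimes(n-q)}$ is semisimple and concentrated in level $n-q$.

In particular, $H_0X=V^{\otimes n}$. Since $H_qX$ lies in levels at most $n-q$, we also have exact sequences
$$W_q\to H_qX\to(H_{q-2}Y)_{\le n-q}\to0.\tag{11}$$

The natural maps of Section 2 extend to graded vector spaces by the sign rule. The maps in Lemma 2, and $\Theta$, are built from brackets and permutations, so they commute with the differential of $\mathfrak L$. Write superscripts $+$ and $-$ for the trivial and sign isotypic parts of a level. Lemma 2 gives isomorphisms of complexes
$$Y(t)^+\cong X(t+1)^+,\qquad Y(t)^-\cong X(t+2)^-\qquad(t\ge2).\tag{12}$$

**Lemma 8.** *For all $n$ and all $t\ge2$, we have $H_qX(t)^\pm=0$ unless $q=n-t$.*

*Proof.* For $q>n-t$ we have $X_q(t)=0$. For $q<n-t$, (10) and (12) embed $H_qX(t)^+$ in $H_{q-2}X(t+1)^+$, and embed $H_qX(t)^-$ in $H_{q-2}X(t+2)^-$. Both targets vanish by descending induction on $t$. ∎

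By (12), $\Theta$ becomes a map of complexes $\widetilde Y\to Y$, where
$$\widetilde Y=\bigoplus_{t\ge2}[t]\otimes X(t+1)^+\ \oplus\ \bigoplus_{s\ge2}P_s\otimes X(s+2)^-.$$
By Lemma 8, only $t=n-q+1$ and $s=n-q$ contribute to $H_{q-2}\widetilde Y$. Therefore
$$(H_{q-2}\widetilde Y)_{\le n-q}\ \text{ is a direct sum of copies of the projective module }P_{n-q}.\tag{13}$$

### 4.3. Vanishing

Suppose that $n\le2r-3$. By Theorem 3, $\widetilde Y\to Y$ is a termwise $\lambda$-equivalence. We prove the vanishing in Theorem B by induction on $n$. The cases $n\leq r$ follow from (8).

Let $q\ge1$. By induction, $\operatorname{Ext}^p(-,[\lambda])$ vanishes on every quotient of $W_q$ unless $p=n-q-r$. By (13), the same holds for $(H_{q-2}Y)_{\le n-q}$. So (11) shows that $E_2^{p,q}=0$ for $q\geq1$, unless $p+q=n-r$.

For $p<n-r$, no nonzero differential in (9) can therefore reach $E_2^{p,0}$. The abutment vanishes in degree $p$, so
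$$\operatorname{Ext}^p(V^{\otimes n},[\lambda])=E_2^{p,0}=0.$$
Every $[\mu]$ with $\mu\vdash n$ is a summand of $V^{\otimes n}$. Together with (8), this proves the vanishing.

### 4.4. The character

Now sum over all weights. Let $x_t^\pm$ be the $GL(V)$-equivariant Euler characteristic of $X(t)^\pm$. By (10) and (12),
$$x_t^+=\mathsf Eh_t+x_{t+1}^+,\qquad x_t^-=\mathsf Ee_t+x_{t+2}^-.$$
Hence $x_t^+=\mathsf E\sum_{i\ge0}h_{t+i}$ and $x_t^-=\mathsf E\sum_{i\ge0}e_{t+2i}$.

Put $\chi_\lambda=\sum_{\mu,p}(-1)^p\dim\operatorname{Ext}^p([\mu],[\lambda])\,s_\mu$. Apply to (10) the additive invariant
$$D\mapsto\sum_p(-1)^p\operatorname{ch}\operatorname{Ext}^p(D,[\lambda])^*.$$
The complex $X$ contributes the Euler characteristic of $\mathbb S_\lambda C$, which is $s_\lambda[1-\mathsf E]$. The modules $W_q$ contribute $\mathsf E\chi_\lambda$. In weights at most $2r-3$ we may replace $Y$ by $\widetilde Y$. The modules $P_s$ are projective, and so are the modules $[t]=\mathcal A(t,-)\otimes_{\mathfrak S_t}\mathbb Q$. In those weights we obtain
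$$s_\lambda[1-\mathsf E]=\mathsf E\chi_\lambda+\begin{cases}x^+_{r+1}&\text{if }\lambda=(r),\\ x^-_{r+2}&\text{if }\lambda=(1^r),\\ 0&\text{otherwise.}\end{cases}$$
Multiplying by $\mathsf H$ gives the formula of Theorem B. ∎

## 5. Proof of Theorem C

We need one case just outside the range of Theorem 3.

**Lemma 9.** *Let $t\ge2$ and $k\le2t-1$. In level $t$ and weight $k$, the map $\Theta$ becomes bijective after applying $-\otimes_{\mathfrak S_{k-1}}\mathrm{sgn}$.*

*Proof.* The map in question is $\Theta'$ evaluated on $\mathfrak o$, in weight $w=k-1\le2t-2$. By (6), for every $s\ge t$ the weight $w$ part of $K(s)$ is
$$\ker Q=QM(w-1,s)\cong P_{w-1}(s).$$
By (4), this never contains the trivial representation. It contains the sign representation only when $s=w-1$, and is then spanned by $Q\xi^{\otimes s}$.

So the source of $\Theta'$ in level $t$ is $P_{w-1}(t)\otimes Q\xi^{\otimes(w-1)}$, and the target is $QM(w-1,t)$. The map sends $m\otimes Q\xi^{\otimes(w-1)}$ to $Qm$. It is bijective by acyclicity of $Q$. ∎

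Let $r\geq4$, $\lambda=(r)$ and $n\le2r+1$. Replace all the objects of Section 4.2 by their multiplicity spaces for $\Lambda^nV$. Then
$$W_q=[1^{n-q}],\qquad H_0X=R_0=[1^n],\qquad R_1=\operatorname{Ind}_{\mathfrak S_{n-2}}^{\mathfrak S_{n-1}}\mathrm{sgn}.$$

*Levels above $r$.* The map $\widetilde Y_q\to Y_q$ is bijective in every level $t>r$. If $n-q\le2t-3$, this is Theorem 3. Otherwise $q\le1$. Then $R_q$ is a summand of $\operatorname{Ind}_{\mathfrak S_{n-q-1}}^{\mathfrak S_{n-q}}\mathrm{sgn}$, and Lemma 9 applies.

*Level $r$.* By (4), $P_s(r)$ is the trivial representation exactly when $s=2r-1$. Hence
$$\widetilde Y(r)^+=Y(r)^+\oplus X(2r+1)^-,\tag{14}$$
and $\Theta$ is the identity on the first summand.

If $n\le2r$, the second summand is zero, so $\Theta$ is a $\lambda$-equivalence. The induction of Section 4.3 now involves only sign representations, and it gives
$$\operatorname{Ext}^p([1^n],[r])=0\qquad\text{for }n\le2r,\ p\ne n-r.\tag{15}$$

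Now let $n=2r+1$. The second summand in (14) is $\mathbb Q$, in homological degree $0$. So $H_q\widetilde Y\to H_qY$ is still a $\lambda$-equivalence for $q\ge1$.

For $q=0$ we have $(H_0\widetilde Y)_{\le n-2}=P_{2r-1}$, whose lowest level is the submodule $[r]$. On the other hand, $H_0Y(r)^+=H_0X(r+1)^+=0$ by Lemma 8. Hence $\Theta$ induces a $\lambda$-equivalence
$$P_{2r-1}/[r]\longrightarrow(H_0Y)_{\le n-2}.$$
The group $\operatorname{Ext}^p(P_{2r-1}/[r],[r])$ is $\mathbb Q$ for $p=1$ and zero otherwise.

Combine this with (11), (13) and (15). In the spectral sequence (9) we get $E_2^{1,2}=\mathbb Q$, and every other nonzero term with $q\ge1$ has total degree $r+1\ge5$. The abutment vanishes in degrees $3$ and $4$. Therefore
$$d_3:\ \mathbb Q=E_3^{1,2}\longrightarrow E_3^{4,0}=\operatorname{Ext}^4([1^{2r+1}],[r])$$
is an isomorphism. ∎

## 6. What remains open

For $r\ge4$, Theorems B and C place the first failure of the Koszul property between $n=2r-2$ and $n=2r+1$. We have not decided the three weights $2r-2$, $2r-1$ and $2r$.

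We also do not determine $\mathcal H(n,r)$ for $n\ge2r-2$. By (14), $\Theta$ is not injective at $n=2r+1$, but it may remain surjective much longer. It cannot be surjective in all weights, because (1) forces every $\lambda\vdash r$ to occur in $\mathcal H(n,r)$ once $n$ is large enough (compare [GH]).
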